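\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}

\begin{document}
\title{The running time of van Emden's Quicksort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Emden's Quicksort of 1970 partitions around a shrinking interval instead of a pivot, and
its subfiles are not in random order. We prove that its running time has mean asymptotic to
$cn\ln n$, variance asymptotic to a positive multiple of $n^2$, and a limit law. All three are
described by an explicit process on the binary tree. The splitting law behind $c$ differs from
that of a random file.
\end{abstract}

AMS-classification: Primary 60 F 05, Secondary 68 P 10, 68 W 40, 60 J 05

{\it Keywords and phrases:\/} sorting, Quicksort, interval-exchange sort, average case analysis,
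limit law, records, coupling

\section{Introduction}
The analysis of Quicksort \cite{Hoare} rests on one fact: partitioning a randomly ordered file
leaves two randomly ordered subfiles. This gives the recurrence for the mean \cite{Knuth}, and it
gives the limit law, by a martingale \cite{Regnier} or by a fixed point equation \cite{Roesler}.
The usual variants of Quicksort share the property \cite{Hennequin}, and the theory of split
trees assumes it \cite{BH}. A sorted piece of bounded length, as left behind by pivot sampling,
can still be absorbed into the recurrence \cite{WNM}.

In 1970 van Emden \cite{Emden} proposed to postpone the choice of the pivot. His algorithm keeps
an interval of possible pivots and narrows it only when forced to. Treating every subfile like
the input, he estimated the cost numerically as $1.140\,n\log_2n$, against $1.386\,n\log_2n$ for
Quicksort. But the subfiles are not in random order. Knuth \cite[Section 5.2.2]{Knuth} points
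this out and doubts that an adequate theory of the running time will ever be found. To our
knowledge not even an $O(n\log n)$ bound for the mean has been proved.

What does the algorithm cost? We obtain the asymptotic mean, the asymptotic variance and the
limit law. Section 2 describes what the algorithm knows about a subfile, and Section 3 constructs
the limiting object. Section 4 shows that the deviations from randomness do not accumulate, and
Section 5 that the remote past is forgotten. Section 6 proves the theorems.

We now give the details. One {\it stage\/} acts on a file of $m\ge2$ distinct keys and keeps two
{\it bounds\/} $a<b$. In the first {\it round\/} the two end keys are read, put in order, and
become $a$ and $b$. In each further round the left scan reads unread keys from the left until it
meets a key $x>a$. Then the right scan reads from the right until it meets a key $z<b$. These two
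keys are exchanged if $x>z$, and
$$a\leftarrow\max(a,\min(x,z)),\qquad b\leftarrow\min(b,\max(x,z)).$$
The scans end when no unread key is left. The positions read from the left form the {\it left
part\/} and the others the {\it right part}, except that a last $x$ without a partner joins the
right part, and replaces $b$ if $x<b$. If the left part has $s$ keys, then $a$ and $b$ have ranks
$s$ and $s+1$. We call $s$ the {\it cut}. Two {\it final exchanges\/} bring $a$ and $b$ to the
positions $s$ and $s+1$. The algorithm is then applied to the two {\it children}, in positions
$1,\dots,s-1$ and $s+2,\dots,m$.

A stage with $\rho$ rounds makes $m+3\rho+O(1)$ key comparisons, $m+O(1)$ of them in the scans.
More generally, charge for each stage a {\it toll\/} $\tau$, determined by the outcomes of its
comparisons, with
$$0\le\tau\le Cm,\qquad \tau=m\,\varphi(s/m,\rho/m)+o(m)$$
uniformly, for a continuous $\varphi\ge0$. Let $X_n$ be the total toll for a uniformly random
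permutation of $n$ keys. Put
$$\psi(\theta)=\varphi(\theta,\theta(1-\theta)),\qquad
h(\theta)=-\theta\ln\theta-(1-\theta)\ln(1-\theta).$$
Van Emden's count corresponds to $\psi=1$, and the count of all key comparisons to
$\psi(\theta)=1+3\theta(1-\theta)$.

In the limit the two scans never meet. To each vertex $v$ of the binary tree $\{1,2\}^*$ we
attach an open interval $I_v$ of length $\lambda_v$ and two infinite sequences in $I_v$, one for
each scan. The root has $(0,1)$ and two independent sequences of iid uniform variables. Run the
rounds at $v$ forever. The bounds converge to a point which divides $I_v$ into $I_{v1}$ and
$I_{v2}$; let $\theta_v=\lambda_{v1}/\lambda_v$. The left part becomes the left sequence of $v1$,
and the right part the right sequence of $v2$. The other sequence of each child is new, iid and
uniform on its interval. Define
$$S(u)=\sum_{v:\ \lambda_v>u}\lambda_v\,\psi(\theta_v),\qquad 0<u<1.$$
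The first result concerns this tree.

\begin{Theorem}\label{T1}
The tree is almost surely well defined. There is a random variable $\Theta\in[0,1]$, not depending
on $\psi$, with $Eh(\Theta)>0$ and
$$\lim_{u\to0}\frac{ES(u)}{\ln(1/u)}=\frac{E\psi(\Theta)}{Eh(\Theta)}.$$
As $u\to0$, $S(u)-ES(u)$ converges in $L_2$ to a random variable $Y$. If $\min\psi>0$, then
$\Var Y>0$.
\end{Theorem}

The second is the analysis of the algorithm.

\begin{Theorem}\label{T2}
As $n\to\infty$,
$$\frac{EX_n}{n\ln n}\to\frac{E\psi(\Theta)}{Eh(\Theta)},\qquad
\frac{\Var X_n}{n^2}\to\Var Y,\qquad
\frac{X_n-EX_n}{n}\stackrel{\cal D}{\to}Y.$$
\end{Theorem}

For example, the standard inequality $h(\theta)\le2\ln2\,\sqrt{\theta(1-\theta)}$ shows that the
constant for all key comparisons is at least $7/(4\ln2)=2.52\ldots$, against $2$ for Quicksort.

If the subfiles were random, the formula for the mean would hold with the first split
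$\theta_\emptyset$ in place of $\Theta$. The two laws differ, even in the order of their tails.

\begin{Theorem}\label{T3}
There are $c,C,\gamma>0$ such that for all small $y>0$
$$P(\min(\theta_\emptyset,1-\theta_\emptyset)\le y)\le Cy^2\ln(1/y),\qquad
P(\min(\Theta,1-\Theta)\le y)\ge cy^{2-\gamma}.$$
\end{Theorem}

We have no closed form for the law of $\Theta$ and do not evaluate the constants numerically. In
particular we do not decide how accurate the figure $1.140$ is.

Two tools come from earlier work. Ragab and Roesler \cite{RR}, for the Quicksort process, place
the finite algorithm and its limit on the same tree, bound the orthogonal contributions of the
generations uniformly in $n$, and pass to the limit in finitely many generations. We use this
scheme in Section 6. Here there is no recurrence in $n$ to supply the uniform bounds. We obtain
them from a Markov chain of subfiles, by the drift and minorization proof of Harris' theorem in
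the form of Hairer and Mattingly \cite{HM}. Most of the work lies in establishing the drift and
the minorization.

\section{Files and their states}
We take the input iid uniform on $(0,1)$. The letters $c,C$ denote positive constants which may
change from line to line, $m_0$ is a large absolute constant, and $\beta=1/200$. We use the
classical fact that in a uniformly ordered list the events that the $t$-th entry is a record are
independent, with probabilities $1/t$.

{\bf States.} Whenever a key is read, we reveal whether it is below $a$, above $b$ or in between.
In the last case, and in the first round, we also reveal its value and call it {\it marked\/} from
then on. This determines all comparisons. Every question concerns one key and known thresholds.
Hence, given the answers, the keys are independent, and the key in position $i$ is uniform on an
interval $J_i$, which is a point if the key is marked.

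Each file has an interval $I$, bounded by removed keys or by $0$ and $1$. When discussing one file
we rescale $I$ to $(0,1)$. The end of a child next to the cut is its {\it inner\/} end and the
other its {\it outer\/} end; for the input either choice will do. The {\it state\/} of a file
consists of its size, the rescaled $J_i$ and the side of its inner end.

The marked keys cut $I$ into {\it gaps}, and each $J_i$ either contains a given gap or misses it.
Thus for an interval $W$ inside a gap:
\begin{equation}\label{exch}
\parbox{0.82\textwidth}{given the positions of the keys in $W$ and the values of all other keys,
the keys in $W$ are iid uniform on $W$.}
\end{equation}

Call $d_i=1-|J_i|$ the {\it deficit\/} of key $i$, and put $D=\sum_id_i$. There are at most $D$
marked keys. The file can be coupled with an iid uniform list so that they differ in position $i$
with probability $d_i$, independently. If $D\le m^\beta$ and $m\ge m_0$, Chernoff's bound therefore
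gives probability at least $1-1/m$ to the following event $\cE$, where $\Lambda=m^{2\beta}$.
\begin{equation}\label{equi}
\parbox{0.82\textwidth}{Any $t$ consecutive positions hold $t\lambda\pm(t\lambda/2+\Lambda)$ keys
from any interval of length $\lambda$.}
\end{equation}
We also include in $\cE$ that the whole file holds $m\lambda\pm m^{3/5}$ such keys.

{\bf The tagged path.} From a file of size $m$ go to a child of size $m'$ with probability $m'/m$,
and stop otherwise. The states $\sigma_0,\sigma_1,\dots$ on this path form a Markov chain; let
$m_k$ be their sizes. Quantities attached to a file that does not exist are $0$ inside
expectations. Given the keys, a descendant is reached with probability equal to its relative size.
So $EX_n/n$ is the expected sum of $\tau/m$ along the path, and
\begin{equation}\label{drop}
P(0<m_{k+j}\le u\,m_k\mid\sigma_k)\le2^ju,\qquad E((m_k/m_{k+1})^{1/6}\mid\sigma_k)\le2 .
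\end{equation}

{\bf Prescribed cuts.} For $1\le s<m$ call the $s$ smallest keys {\it low\/} and the others
{\it high}. Hoare's partition $H_s$ exchanges the $j$-th high key among the first $s$ positions
with the $j$-th low key from the right. We call the exchanged keys {\it moved}. Both resulting
parts are read from the outside inwards. The {\it records\/} are the successive maxima of the left
part and the successive minima of the right part.

\begin{Proposition}\label{Phoare}
(a) A stage with cut $s$ acts as $H_s$, followed by the final exchanges. The bounds are the
records. They lie between the two end keys, which become the first keys of the two parts.

(b) If all records of $H_s$ are moved keys, then the stage has cut $s$.
\end{Proposition}
Proof: After each round $a$ is the maximum of the left part so far, $b$ is the minimum of the right
part so far, and $a<b$. So the exchanged keys are exactly the misplaced ones, paired in order. This
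gives (a).

For (b), the first keys of the parts are records, so the first round is the first exchange of
$H_s$. Suppose the rounds so far agree with $H_s$. Unmoved keys are not records, so each scan passes
the unmoved keys of its own part. The scans therefore stop at the next pair of $H_s$ and exchange
it. After the last pair the left scan passes to position $s$ and stops at $s+1$ if that is unread,
and the right scan finds no partner. \hfill q.e.d.

{\bf Regularity.} For a finite or infinite sequence $(\xi_i)$ in an interval $I$ put
$$K=\sup_{t}\ \sup_{B}\ t^{-3/4}\,\bigl|\#\{i\le t:\xi_i\in B\}-t|B|/|I|\bigr|,$$
where $B$ runs over the subintervals of $I$. For iid uniform entries $EK\le C$, by the
Dvoretzky--Kiefer--Wolfowitz inequality. We use three rules.
\begin{itemize}
\item[(R1)] Changing entry $i$ changes $K$ by at most $i^{-3/4}$. After inserting or deleting an
entry the constant is at most $2K+2$.
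\item[(R2)] The subsequence in a subinterval of relative length at least $\delta$ has constant at
most $C_\delta(1+K)^4$. Indeed its first $t$ entries lie among the first
$\max(2t/\delta,(2K/\delta)^4)$ entries.
\item[(R3)] An interleaving of initial segments of two sequences has constant at most the sum of
theirs.
\end{itemize}
Write $K_{\rm in}$ and $K_{\rm out}$ for a file read from its inner and its outer end. Each part of
$H_s$ is an interleaving of initial segments of these two readings, restricted to the low or to the
high keys.

\begin{Proposition}\label{Pprod}
Let $K_{\rm in},K_{\rm out}\le K$ and let the key of rank $s$ be $\theta\in[\delta,1-\delta]$. Let
$B=(\theta-\lambda,\theta]\subset(0,1)$ with $\lambda\ge\delta$, and number the keys of $B$ along
the left part of $H_s$. Then for all $t_0\ge1$
$$\prod_{2\le t\le t_0,\ t\ {\rm unmoved}}(1-1/t)\ \ge\ c(K,\delta)\,t_0^{-\theta}.$$
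For $B=(\theta,\theta+\lambda)$ and the right part the same holds with exponent $-(1-\theta)$.
\end{Proposition}
Proof: All the following counts have error $O(k^{3/4})$. The first $k\le s$ positions hold
$\lambda k$ keys of $B$, which are unmoved, and $(1-\theta)k$ high keys. The partners of the latter
are the low keys in the last $(1-\theta)k/\theta$ positions, and $\lambda(1-\theta)k/\theta$ of them
are in $B$. Hence $\theta t+O(t^{3/4})$ of the first $t$ keys of $B$ are unmoved. Take logarithms
and sum by parts. The other case is symmetric. \hfill q.e.d.

\section{The limiting tree}
\begin{Proposition}\label{Ptree}
(a) Almost surely, at every vertex of the limiting tree, every scan stops, both bounds change
infinitely often, and they converge to a common point.

(b) Fix $\delta>0$ and consider finite files with $D\le m^\beta$. The probability that after the
first round $a\in(\delta,1-\delta)$, that $(a,a+\delta)$ then holds no marked key, and that $a$
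never changes, tends to $0$ uniformly as $m\to\infty$. The symmetric statement holds for $b$.
\end{Proposition}
Proof: We reveal keys in the limiting tree as in Section 2, so (\ref{exch}) holds. Assume inductively
that both sequences at $v$ are equidistributed in $I_v$ and that the marked keys have no
accumulation point in $I_v$. Then every scan stops. The interval $(a,b)$ contains no key read in an
earlier round, so it shrinks to a point.

$\bullet$ After any round, $a$ changes again almost surely.

Choose $W=(a,a')\subset(a,b)$ inside a gap and condition as in (\ref{exch}). A key of $(a,b)$ met by
the right scan raises $a$. So, as long as $a$ does not change, the left scan stops exactly at the
keys above $a$ and the right scan exactly at those below $a$. This rule fixes an order of reading
which depends only on the conditioning. Number the keys of $W$ in this order, and let ${\cal R}$ be
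the set of numbers that fall to the right scan. A key of $W$ smaller than its predecessors lies in
$(a,b)$ when it is read. Hence $a$ stays fixed with probability at most
$\prod_{t\in{\cal R}}(1-1/t)$. By equidistribution ${\cal R}$ has positive density, so the product
vanishes. The argument for $b$ is symmetric.

$\bullet$ The hypotheses pass to the children.

The limit point is not a key. Each part interleaves two sequences that are equidistributed in the
interval of the child. The new marks accumulate only at the limit point.

$\bullet$ Part (b).

Use the same product with $W=(a,a+\delta)$. On $\cE$ there are at least $\delta m/3$ keys in $W$.
Moreover, once $\sqrt m$ keys have been read, each scan has read a fixed fraction of them, since the
scans stop equally often. So ${\cal R}$ contains a fixed fraction of $\{1,\dots,t\}$ for
$\sqrt m\le t\le\delta m/3$, and the product tends to $0$. \hfill q.e.d.

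\section{The files on the tagged path}
Call a cut {\it extreme\/} if $\min(s,m-s)\le m^{1/4}$, and a child {\it large\/} if its size is at
least $m^{1-\beta}$. A file is {\it fresh\/} if $m\ge m_0$, $D\le m^\beta$ and
\begin{equation}\label{fresh}
\mbox{the $\lceil m^\beta\rceil$ keys at its inner end have total deficit at most $m^{-\beta}$.}
\end{equation}
It is {\it tame\/} if in addition $D\le(\ln m)^6$. By (R1), tame files satisfy
$EK_{\rm in}\le C$.

\begin{Proposition}\label{Pstage}
Let $m\ge m_0$ and $D\le m^\beta$. With probability at least $1-m^{-\beta}$ the event $\cE$ holds,
and either the cut is extreme or every large child satisfies (\ref{fresh}) and
\begin{equation}\label{len}
|m'/(m\lambda')-1|\le m^{-1/4},
\end{equation}
where $m'$ is its size and $\lambda'$ the length of its interval.
\end{Proposition}
Proof: (\ref{len}) follows from $\cE$. Stop the stage when $\lfloor m^{7/8}\rfloor$ keys are unread,
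and let $a,b$ be the bounds at that time. One scan has read $m/3$ keys outside $(a,b)$. So on $\cE$
we have $b-a\le C\Lambda/m$ and $s=N+O(\Lambda)$, where $N$ is the number of keys not exceeding $a$.
If moreover the cut is not extreme, then $a(1-a)\ge cm^{-3/4}$.

Condition on what is revealed at the stopping time and suppose $a,b$ satisfy these two bounds. Then
$N$ is a constant plus a sum of independent indicators, of variance at least
$\lfloor m^{7/8}\rfloor a(1-a)-D\ge cm^{1/8}$. So its atoms have size $O(m^{-1/16})$. At most
$m^{5\beta}$ positions have $d_i>m^{-4\beta}$. The probability that $N$ is within $2m^{4\beta}$ of
one of them is $O(m^{9\beta-1/16})$. The probability that an unread key with $d_i\le m^{-4\beta}$
lies in $(a,b)$ is $O(\Lambda m^{-1/8})$. Both are $o(m^{-\beta})$, and we discard these events.

On $\cE$ the unread block holds at least $cm^{1/8}$ low keys and at least $cm^{1/8}$ high keys. It
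therefore contains all positions within $m^{4\beta}$ of $s$. The keys there have deficits at most
$m^{-4\beta}$ and stay unmarked. For a large child $\lambda'\ge m^{-\beta}/2$. By $\cE$, the
innermost $\lceil m^\beta\rceil+1$ keys of its part come from positions within
$C\Lambda/\lambda'\le m^{4\beta}$ of $s$. Their new deficits are at most
$(m^{-4\beta}+b-a)/\lambda'=O(m^{-3\beta})$ each. This gives (\ref{fresh}). \hfill q.e.d.

\begin{Proposition}\label{Pprog}
For any initial state and any $L$, the expected number of fresh files on the tagged path with size
in $(L/2,L]$ is at most $C$. The probability that $j$ or more fresh files have size in
$(e^{-cj}L,L]$ is at most $Ce^{-cj}$.
\end{Proposition}
Proof: From a stopping time on, consider the next two fresh files with size in $(0.9L,L]$. The inner
end key of a fresh file lies in $(0.45,0.55)$ with probability at least $1/11$. So with probability
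at least $1/200$, in each of the two files that exists, this key has at least $0.36L$ keys on either
side.

The first of these keys becomes an outer end key. While the size exceeds $0.9L$ it remains the outer
end key of the tagged file, with at least $0.26L$ keys on either side. In the second file both end
keys have this property. The cut falls between them, so both children have size at most $0.74L$.

Thus the number of fresh files with size in $(0.9L,L]$ has a geometric tail, conditionally on the
past. Apply this to $L,0.9L,0.9^2L,\dots$ and use Chernoff's bound. \hfill q.e.d.

A descendant of a file $\sigma$ is {\it clean\/} relative to $\sigma$ if it contains no key marked in
$\sigma$. A {\it route\/} is a sequence of pairs (cut, side). If $\sigma$ has size at most $M$, there
are at most $(4M)^T$ routes of length at most $T$. Applying the maps $H_s$ and the final exchanges
along a fixed route gives a chain of lists. The last list $F$ has a fixed set of ranks, and the moves
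do not depend on the order among these keys. Condition on the gap of every key, and on the positions
and values of the keys outside $F$. If $F$ is clean, then
\begin{equation}\label{route}
\parbox{0.82\textwidth}{the keys of $F$, in the order in which they stand in any one list of the
chain, are iid uniform on the interval of $F$.}
\end{equation}
By Proposition \ref{Phoare}(a), every true descendant is produced by a route.

\begin{Proposition}\label{Pclean}
Let $\sigma$ have size at most $M$, with $M$ large, and let $T\ge1$. With probability at least
$1-1/M$ every clean descendant within $T$ generations has $D\le CT^2\ln^3M$.
\end{Proposition}
Proof: Put $\Lambda=T\ln^2M$. By Chernoff's bound, (\ref{equi}) holds with this $\Lambda$ for all
sequences in (\ref{route}), except with probability $(4M)^T(T+1)M^Ce^{-c\Lambda}\le1/M$.

Let $F$ be a clean descendant with interval $I'$. In $\sigma$ all its keys have $J_i\supset I'$.
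Consider one scan of one intermediate stage. When it reads its $t$-th key of $F$, the preceding ones
are outside $(a,b)$. So $(a,b)\cap I'$ has relative length at most $C\Lambda/t$. If the key stays
unmarked, this is the only part of $I'$ that its $J_i$ loses. By (\ref{equi}), at most $C\Lambda$ of
the keys numbered $t,\dots,2t$ become bounds. So the scan contributes at most $C\Lambda\ln M$ to the
total deficit of $F$, and there are at most $2T$ scans. \hfill q.e.d.

A step of the path from a tame file {\it fails\/} unless the tagged child exists, is large and tame,
and satisfies (\ref{len}). Let $\sigma_\zeta$ be the first file whose step fails.

\begin{Proposition}\label{Pfail}
There is $\varepsilon>0$ such that, for random input of any size $n\ge m_0$ and all $L\ge3$,
$$P(m_\zeta>L)\le CL^{-\varepsilon},\qquad
P(\#\{k:0<m_k\le L\}>(\ln L)^C)\le CL^{-\varepsilon}.$$
\end{Proposition}
Proof: Let $L$ be large and $T=\lceil(\beta/20)\ln L\rceil$. Call $\sigma_k$ {\it relevant\/} if
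$k\le\zeta$ and $L<m_k\le L^2$. The expected number of relevant files is $O(\ln L)$. For each of them
the following events have conditional probability $O(L^{-c})$, and we discard them.
\begin{enumerate}
\item The conclusion of Proposition \ref{Pstage} fails, or the tagged child is missing or not large.
\item The size falls by a factor $L^{1/2}$ within $T$ steps. Use (\ref{drop}).
\item $k+T\le\zeta$ and $\sigma_{k+T}$ is not clean relative to $\sigma_k$. By Proposition
\ref{Pprog} we may suppose $m_{k+T}\le e^{-cT}m_k$. Each of the at most $(\ln m_k)^6$ marked keys
lies in a tagged file that small with probability at most $e^{-cT}$.
\item A clean descendant within $T+1$ generations has $D>C\ln^5L$. Use Proposition \ref{Pclean}.
\item A clean descendant within $T$ generations, of size $m\in(L,2L]$, has $(\beta/2)\ln m$ of its
$m^{1/4}$ smallest or largest keys within $m^{6\beta}$ positions of one end. By (\ref{route}) this
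has probability at most $(4L^2)^T\exp(-(\beta/3)\ln^2L)$.
\item With $m=m_k$, the first $\lceil m^\beta\rceil$ inner keys include one outside
$(m^{-3\beta},1-m^{-3\beta})$, or have fewer than $(\beta/2)\ln m$ successive minima or maxima. Use
(\ref{fresh}).
\end{enumerate}

$\bullet$ Let $n>L$, $k\le\zeta$, $m_k\le2L$, and either $k=0$ or $m_{k-1}>L$. Then $\sigma_k$ is
clean relative to the relevant file $\sigma_{k'}$, where $k'=\max(k-T,0)$.

If $m_{k'}>L^2$, the first file of size at most $L^2$ would have size at least $L^{2-2\beta}$, and
event 2 would occur for it. So $\sigma_{k'}$ is relevant. Now use 3, or the absence of marks in the
input.

$\bullet$ $m_\zeta\notin(L,2L]$.

Suppose otherwise and put $m=m_\zeta$. By 1, 4 and the previous claim, the cut of $\sigma_\zeta$ is
extreme. Say $s\le m^{1/4}$; the other case is symmetric. On $\cE$ the low keys are below
$Cm^{-3/4}$. By 6 the first $\lceil m^\beta\rceil$ inner keys are high. Every round pairs a low key
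with a high key. So while the inner scan reads these keys, the outer scan stops only at low keys, and
$b$ is always one of these inner keys. Each of their successive minima stops the inner scan. Hence
the outer scan reads at least $(\beta/2)\ln m$ low keys, and in between only keys above
$b>m^{-3\beta}$. On $\cE$ a block without keys in $(Cm^{-3/4},m^{-3\beta})$ has length less than
$m^{6\beta}$. This contradicts 5.

Summing over $L,2L,4L,\dots$ gives the first assertion.

$\bullet$ The second assertion.

We may suppose $m_\zeta\le L$. The first tagged file $\sigma'$ of size at most $L$ is then the input,
or is clean relative to a relevant file at most $T$ steps earlier. It suffices to prove a conditional
bound $O(1/L)$ for each such reference file. Put $T_1=\lceil\ln^4L\rceil$ and suppose that $\sigma'$
and the next $T_1$ files all have size above $(\ln L)^{12/\beta}$.

The following statements hold up to probability $O(1/L)$. These files have
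$D\le C\ln^{11}L\le m^\beta$, by Proposition \ref{Pclean}. At most $\ln^2L$ of their stages violate
Proposition \ref{Pstage}, since each does so with conditional probability at most $(\ln L)^{-12}$. At
most $\ln^2L$ of the files are fresh, by Proposition \ref{Pprog}. Only $O(\ln L)$ steps lead to a
child that is not large. Consequently at most $3\ln^2L$ of the $T_1$ cuts are not extreme.

A cut $s$ requires one low and one high end key. In a uniformly ordered list this has probability
$2s(m-s)/(m(m-1))$, and these numbers sum to less than $1/8$ over the extreme $s$. Given the positions
of the low keys, both children under $H_s$ are uniformly ordered. So the probabilities multiply along
a route. By (\ref{route}), our supposition has probability at most
$$O(1/L)+(4L^2)^T\,4^{T_1}\,L^{3\ln^2L}\,8^{-T_1+3\ln^2L}=O(1/L).$$
When it does not hold, at most $T_1+(\ln L)^{12/\beta}$ files follow $\sigma'$. \hfill q.e.d.

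Call a tame state of size $m$ {\it sound\/} if the path started from it has
$P(m_\zeta>\sqrt m)\le m^{-\varepsilon/4}$. A large random input is sound. Stopping at the first
unsound $\sigma_k$ with $k\le\zeta$ and $m_k\in(L,2L]$ shows that such a file exists with probability
at most $(2L)^{\varepsilon/4}CL^{-\varepsilon/2}$.

The path is {\it intact\/} at $k$ if $\sigma_0,\dots,\sigma_k$ are sound and no step between them
fails. Let $\zeta^*$ be the last such $k$, and let $\Xi$ be $\ln m_{\zeta^*}$ plus the number of files
after $\zeta^*$. By Proposition \ref{Pfail} and the preceding remark, uniformly for large $n$,
\begin{equation}\label{xi}
P(m_{\zeta^*}>L)\le CL^{-c},\qquad E\,\Xi^p\le C_p\quad\mbox{for all }p.
\end{equation}

We measure the marks of a file by $Z=\sum_{\rm gaps}|{\rm gap}|^{5/6}$. Then
$1\le Z\le(D+1)^{1/6}$, and the points within distance $r$ of a marked key have measure at most
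$(2r)^{1/6}Z$.

\begin{Proposition}\label{Pgap}
A stage increases $\sum|{\rm gap}|^{5/6}$, measured in the scale of the parent, by at most
$C(1+K_{\rm in})$. For tame $\sigma_k$,
\begin{equation}\label{drift}
E\bigl(m_{k+1}^{-1/6}Z_{k+1}\1_{\rm no\ failure}\mid\sigma_k\bigr)\le m_k^{-1/6}(Z_k+C).
\end{equation}
\end{Proposition}
Proof: First cut $(0,1)$ only at the bounds of this stage. After round $t$ the interval $(a,b)$
contains none of the first $t$ inner keys, so $b-a\le K_{\rm in}t^{-1/4}$. The next $t$ rounds cut it
into at most $2t+2$ pieces. By H\"older's inequality these contribute at most
$CK_{\rm in}^{5/6}t^{1/6-5/24}$. Sum over $t=1,2,4,\dots$. Now add the old marks. Each resulting piece
is an old gap, or one of the two end pieces of an interval just considered. This proves the first
claim.

A child has probability $m'/m$. Its contribution to (\ref{drift}) is
$m^{-1/6}(m'/(m\lambda'))^{5/6}$ times the sum over its gaps in the scale of the parent. Use
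(\ref{len}), $EK_{\rm in}\le C$ and $m^{-1/4}Z\le1$. \hfill q.e.d.

\section{Loss of memory}
\begin{Proposition}\label{Pmeet}
For every $A$ there are $r$, $c>0$ and $L^*$ with the following property. Let $L\ge L^*$ and take two
sound states with $L/A\le m\le L$ and $Z\le A$. Their tagged paths can be coupled so that, with
probability at least $c$, after $r$ steps they are in the same state, of size at least $cL$.
\end{Proposition}
Proof: Constants may depend on $A$, and $o(1)$ refers to $L\to\infty$. Call a state with outer end on
the left {\it $\delta$-ready\/} if it is tame, $m\ge\delta L$, $EK_{\rm out}^{1/4}\le1/\delta$, its
first key $x$ is marked, and $W=(x-\delta,x)$ lies in a gap. For an outer end on the right, reverse
both positions and values.

$\bullet$ There are $T$ and $\delta$ such that $\sigma_{T+1}$ is $\delta$-ready with probability at
least $1/20$.

Let $\eta$ be a small absolute constant and choose $u$ with $(2u)^{1/6}A\le\eta$. By soundness and
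(\ref{drop}), a failure within a fixed number of steps has probability $o(1)$. By Proposition
\ref{Pprog} choose $T$ so that the interval of $\sigma_T$ has relative length at most $u$, except
with probability $\eta+o(1)$. If such a file is not clean, all its keys are within $u$ of a mark of
$\sigma_0$. This has probability at most $\eta+o(1)$. By (\ref{drop}) and (\ref{drift}), outside
further events of probability $\eta$, the relative size of $\sigma_{T+1}$ is bounded below and $Z_T$
is bounded above.

So for small $\delta_1$, with probability at least $1/2-C\eta$, the inner end key $z$ of $\sigma_T$
lies in $(1/4,3/4)$, at distance at least $\delta_1$ from the marked keys and from the other end key.
By Proposition \ref{Ptree}(b) it is removed only with probability $o(1)$. The path follows $z$ with
probability at least $1/5$. In that child $z$ is the outer end key, and the stage has put no mark on
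the side of $z$ away from the cut.

It remains to bound $K_{\rm out}$. Restrict all sequences to the interval of $\sigma_{T+1}$. Up to
boundedly many insertions and deletions, the outer reading of $\sigma_{T+1}$ interleaves initial
segments of the inner readings of $\sigma_0,\dots,\sigma_T$ and of the outer reading of $\sigma_0$.
The inner readings have $EK\le C$. The interval lies in one of the boundedly many gaps of $\sigma_0$
that are long enough to contain it, and on each of these the outer reading is iid by (\ref{exch}).
By (R1)--(R3), $K_{\rm out}^{1/4}$ has bounded expectation on the event considered. Markov's
inequality gives the claim.

\medskip
Now start from a $\delta$-ready state of size $m$. We take its outer end on the left; Proposition
\ref{Phoare} and the argument below are invariant under the reflection. Choose $N$ so large that with
positive probability the first $N$ positions hold two keys of $W$. The bound on $K_{\rm out}$ allows
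$N=N(\delta)$. At least two of these positions then have $J_i\supset W$.

Fix an integer $\ell\in[\delta^2L/6,\delta^2L/3]$. Consider the cuts $s_1$ with
$x-\delta/3<s_1/m<x-\delta/4$, and put $s_2=s_1-\ell-2$. We keep only those with
\begin{equation}\label{near}
\sum_id_i(1+|i-s|)^{-3/4}\le m^{-1/2}\qquad\mbox{for }s=s_1,s_2.
\end{equation}
The left side sums to $O(Dm^{1/4})$ over $s$, so at least $cm$ values of $s_1$ remain. Let $B$ be the
list of $\ell$ keys produced by the route $(s_1,\mbox{left}),(s_2,\mbox{right})$.

The {\it word\/} of a list of $\ell$ keys replaces the $\lfloor\ell/3\rfloor$ smallest by the letter
`bottom', the $\lfloor\ell/3\rfloor$ largest by `top', and each remaining {\it middle\/} key by its
rank. Let $\nu_\ell$ be the uniform law on the words of the form
\begin{equation}\label{form}
\mbox{middle, bottom, top, \dots, bottom, top, middle.}
\end{equation}
This form is invariant under the reflection.

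$\bullet$ There is an event $\Omega_2$ of probability at least $c$, given which the word of $B$ has law
$\nu_\ell$.

Put a key of $W$ in class 1, 2 or 3 according as its rank in the file is at most $s_2$, in
$(s_2,s_1]$, or above $s_1$. Let $\Omega_1$ be the event that
\begin{itemize}
\item[(i)] the first $N$ positions hold at least two keys of $W$, all of class 3;
\item[(ii)] the last $N$ positions and the positions $s_1$ and $s_2+1$ hold keys of class 2;
\item[(iii)] the positions $s_1-N,\dots,s_1-1$ hold keys of class 1.
\end{itemize}
On $\cE$ it suffices for $\Omega_1$ that boundedly many independent keys fall into given intervals of
length at least $c$. By (\ref{fresh}) and (\ref{near}), $P(\Omega_1)\ge c$.

On $\Omega_1$, class 2 consists of the keys of $B$ and the two keys removed next to them. We count
these two as bottom and top. Given the classes, the keys of class 2 are uniformly ordered. Require
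that position $s_1$ holds a top key and position $s_2+1$ a bottom key. Then the final exchanges do not
alter the word, so the word of $B$ is uniform. Let $\Omega_2$ require in addition the form
(\ref{form}). These conditions concern eight keys and have probability bounded below.

$\bullet$ Given $\Omega_2$, the true cuts are $s_1,s_2$ with probability at least $c/m^2$, in the
following sense. Condition further on the keys outside $W$, on the classes, and on the word. For any
$\eta>0$ the bound holds, with $c=c(\eta)$, outside an event of probability $\eta$ given $\Omega_2$.

Let $k_1,k_2,k_3$ be the last three keys, read from the right. Under $H_{s_1}$ they are moved into the
first $N$ positions, $k_1$ to the front, and only keys below $W$ stand between them. Under $H_{s_2}$
they are exchanged with keys of class 1 and become the first three keys of the right part. So they are
middle, top and bottom, in this order. (A final exchange may replace one of them by a key with the
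same letter.)

In the left part of $H_{s_1}$ all records after $k_1$ are top keys, and the first top key is moved.
The right part begins with moved keys, up to and including its first key of class 3, and all later
records are of class 3. The left part of $H_{s_2}$ begins with a moved key of class 1, and all its
records are of class 1. In the right part of $H_{s_2}$ all records after $k_1$ are bottom keys, and
the first bottom key is moved.

The orders within the top keys, class 3, class 1 and the bottom keys are conditionally independent and
uniform. So the probability that all records of both partitions are moved is a product of four
products as in Proposition \ref{Pprod}. In that case the true cuts are $s_1,s_2$, by Proposition
\ref{Phoare}(b).

Suppose the file has constant at most $K_1$ when read from either end, and when read from position
$s_1$ in either direction. By (R1)--(R3) its left child under $H_{s_1}$ has bounded constants as well.
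The four sets of keys fill intervals of length at least $c$. The two exponents of each partition add up
to $-1$, so the product is at least $c(K_1)m^{-2}$. By readiness, (\ref{near}) and (R1), the
supposition fails with probability $O(K_1^{-1/4})$. Choose $K_1$ to make this less than
$\eta P(\Omega_2)$.

\medskip
Sum over $s_1$, include the probability $\ell/m$ that the path follows $B$, and average over the ready
state. For each initial state we find that the path reaches in this way, at step $T+3$, a file of size
$\ell$ with word $w$ with probability at least
\begin{equation}\label{minor}
cL^{-1}\nu_\ell(w)\,g_\ell(w),\qquad\mbox{where }0\le g_\ell\le1,\quad\int g_\ell\,d\nu_\ell\ge1-\eta.
\end{equation}
The events used depend on the keys of $W$ only through their order. So the rescaled order statistics of
$B$ are those of $\ell$ uniform points, independently of $w$. Also, every middle key other than $k_1$
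was read in the first stage when $a$ was a top key, and in the second when $b$ was a bottom key. Its
$J_i$ therefore covers the range of the middle keys.

$\bullet$ Two more stages remove the dependence on the initial state.

Let $\Omega_3$ be the event that both end keys of $B$ and both end keys of its left child are middle
keys of $B$, and that the right child $B'$ of the latter has at least $\ell/25$ keys. On $\Omega_3$ all
bounds of these two stages are middle keys. So $\Omega_3$ and the course of the two stages are
determined by the word. The interval of $B'$ lies between middle keys, so all earlier restrictions on
its keys are void, except for the mark on $k_1$. But $k_1$ is an end key of $B$ and is marked there in
any case. Hence the state of $B'$ is a function of the word and the order statistics of $B$.

We claim $\nu_\ell(\Omega_3)\ge p_0$ for an absolute $p_0>0$. Take iid uniform keys $\xi_i$ and require
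$$\xi_1\in(.45,.5),\quad\xi_2<.3,\quad\xi_3,\xi_4>.7,$$
$$\xi_{\ell-3}\in(.55,.6),\quad\xi_{\ell-2}<.3,\quad\xi_{\ell-1}>.7,\quad\xi_\ell\in(.6,.65).$$
Then (\ref{form}) holds with probability $1-o(1)$, and the third round raises $a$ above $.55$. Apply
Proposition \ref{Pstage} with these eight values revealed. The inner end key of the left child lies in
$(.35,.4)$ with probability bounded below. In that case $B'$ contains all keys in $(.5,.55)$, which
proves the claim.

Take $\eta=p_0/4$. For the two initial states, the minimum of the two functions $g_\ell$ has integral at
least $p_0/2$ over $\Omega_3$. Sum (\ref{minor}) over $\ell$, and let the paths follow $B'$. The two
laws of $\sigma_{T+5}$ then have a common part of mass at least $c$, on states of size at least $cL$.
\hfill q.e.d.

Fix $u\in(0,1]$ and charge tolls only for files of size at most $un$. Let $f(\sigma)$ be the expected
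cost of sorting a file in state $\sigma$, divided by its size. For the path from a random input of size
$n$ put
$$\Delta_k=f(\sigma_k)-f(\sigma_0),\qquad U_k=(n/m_k)^{1/6}Z_k .$$
By (\ref{drop}) and (\ref{drift}), $E(U_k\1_{\rm intact})\le C2^k$.

\begin{Proposition}\label{Pcomp}
(a) $\|\Delta_k\|_p\le C_p(k+1)$ for all $p$, uniformly in $k$, $u$ and large $n$.

(b) There is $\kappa>0$ such that, for fixed $k$ and $u$,
$|\Delta_k|\le C\ln(1+u^\kappa U_k)+o(1)$ in probability as $n\to\infty$. If $\sigma'$ is a random
input of size $\lfloor n/2\rfloor$, then $|f(\sigma')-f(\sigma_0)|\le Cu^\kappa+o(1)$.
\end{Proposition}
Proof: Suppose the path is intact at $k$. We couple its continuation with a second path from a random
input of size $n$. Let $L_j=nR^{-j}$ with $R\ge64$. The state of a path at {\it level\/} $j$ is its first
file of size at most $L_j$. Let $V_j$ be the sum of $(L_j/m)^{1/6}Z\,\1_{\rm intact}$ over the two states
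at level $j$. Sum (\ref{drift}) between two levels and use Proposition \ref{Pprog}. For any coupling this
gives
\begin{equation}\label{level}
E(V_{j+1}\mid\mbox{past})\le V_j/2+2C_0,
\end{equation}
with $C_0\ge1$ independent of $R$.

Take $c$ and $L^*$ from Proposition \ref{Pmeet} with $A=(8C_0)^6$, and let $R>1/c$. Let $\cO_j$ be the
event that $L_j\ge L^*$, both paths are intact at level $j$, and their states differ. On
$\cO_j\cap\{V_j\le8C_0\}$ we make the states at level $j+1$ agree with probability at least $c$. Once
they agree, we keep the paths together.

$\bullet$ Given $\sigma_k$, $P(\cO_j)\le Cq^jU_k$ for some $q<1$.

Put $\alpha=c/(4C_0)$ and $\Phi_j=(1+\alpha V_j)\1_{\cO_j}$. On $\cO_j$, the conditional mean of
$\Phi_{j+1}$ is at most $1-c/2+\alpha V_j/2$ if $V_j\le8C_0$, and at most $1+3\alpha V_j/4$ otherwise.
Both are at most $q\Phi_j$.

$\bullet$ The difference of the costs.

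Each file contributes at most $C$ to the sum of $\tau/m$, and on average there are at most $C$ intact
files between two levels. So the intact files that follow the levels with $\cO_j$ contribute at most
$$C\sum_{j:\ L_{j+1}<un}\min(1,Cq^jU_k)\le C\ln(1+u^\kappa U_k).$$
Nothing else contributes to the difference, unless after the last level $J$ with $\cO_J$ we have
$L_{J+1}<L^*$, or one path is not intact at level $J+1$. Call this event $G$. On $G$ the remaining intact
files number at most $C\ln(2+L_{J+1})$ on average, and $L_{J+1}$ is below $L^*$ or below $m_{\zeta^*}$
for one of the paths. Hence the further contribution is at most $C$ times the conditional mean of
$(1+\Xi+\Xi')\1_G$, where $\Xi'$ belongs to the second path.

By (\ref{xi}) this term is bounded in every $L_p$. For fixed $k$ we have $P(G)\to0$, by (\ref{xi}) and
the first claim at the level nearest $\sqrt n$. This gives (b), with the same proof for $\sigma'$. It
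also gives (a) on the event that the path is intact at $k$.

On the complementary event, $f(\sigma_k)$ is at most $C$ times the conditional mean of $\Xi$. By
Proposition \ref{Pprog} and (\ref{xi}), $f(\sigma_0)\le C\ln n$, and here $\ln n\le\ln(n/m_k)+\Xi$.
Finally $\|\ln(n/m_k)\|_p\le C_p(k+1)$ by (\ref{drop}). \hfill q.e.d.

\section{Convergence of the discrete algorithm}
Proof of Theorems \ref{T1} and \ref{T2}: Index the files by the binary tree, and let $S_n(u)$ be the
total toll of the files with $m_v>un$, divided by $n$.

$\bullet$ For each $r$, $(m_v/n,\ s_v/m_v,\ \rho_v/m_v)_{|v|\le r}$ converges in distribution to
$(\lambda_v,\ \theta_v,\ \theta_v(1-\theta_v))_{|v|\le r}$.

We show by induction that the intervals up to generation $r$ converge, jointly with any fixed number of
keys at both ends of the files of generation $r$. In the limiting tree a fixed number of rounds is an
almost surely continuous function of finitely many keys. So by Proposition \ref{Ptree}(a) the intervals
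of the children converge. Since both bounds change infinitely often, the final exchanges miss any fixed
number of outer positions with probability tending to $1$. Hence the outer ends converge.

By the Glivenko--Cantelli theorem, $m_v/n-|I_v|\to0$. So with probability tending to $1$ the children are
large and no cut is extreme. Propositions \ref{Pclean} and \ref{Pstage} show that the deficits at the
inner ends tend to $0$. The keys are independent given what is revealed, so the inner ends converge to
new iid sequences. This completes the induction.

The number of rounds with an exchange is the number of high keys in the first $s$ positions. Since
$D=o(m)$, it is $s(m-s)/m+o(m)$ in probability. In a round without an exchange both keys are marked, so
by Proposition \ref{Pclean} there are $o(m)$ such rounds.

$\bullet$ $E(m_k/n)\le C_pk^{-p}$ for all $p$ and $k\ge1$, uniformly for large $n$.

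If $\sigma_k$ exists and $\Xi<k/2$, the first $k/2$ files are fresh. Use Proposition \ref{Pprog} and
(\ref{xi}).

$\bullet$ For $u$ outside a countable set, $S_n(u)\to S(u)$ in distribution and with all moments.

Exclude the atoms of the $\lambda_v$. Since $E(m_k/n)=E\sum_{|v|=k}(m_v/n)^2$, generation $k$ contains a
file larger than $un$ with probability at most $C_pu^{-2}k^{-p}$. The same bound follows for the limiting
tree. Each generation contributes at most $C$ to $S_n(u)$. Now use the first claim.

$\bullet$ $\lim_{u\to0}\limsup_n\Var(X_n/n-S_n(u))=0$.

The variable $X_n-nS_n(u)$ is the truncated cost of Proposition \ref{Pcomp}. Reveal the stages one after
another. The martingale difference at $v$ is the centered version of
$$\tau_v\1_{m_v\le un}+\sum_{i=1,2}m_{vi}\bigl(f(\sigma_{vi})-f(\sigma_0)\bigr),$$
because $m_{v1}+m_{v2}=m_v-2$ is known beforehand. Orthogonality and the Cauchy--Schwarz inequality give
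$$\Var(X_n/n-S_n(u))\le C\sum_{k\ge0}E\Bigl(\frac{m_k}{n}\bigl(\1_{m_k\le un}+\Delta_{k+1}^2\bigr)\Bigr).$$
By Proposition \ref{Pcomp}(a) the $k$-th term is at most $C(k+2)^2(E(m_k/n))^{1/2}$, which is summable
uniformly in $n$ and $u$. For fixed $k$ the term tends to $0$ as $n\to\infty$ and then $u\to0$. This
follows from (b), the tightness of $U_{k+1}$, and the uniform integrability given by (a).

$\bullet$ The limit law and the variance.

By the last two claims $S(u)-ES(u)$ is Cauchy in $L_2$ as $u\to0$. The excluded values of $u$ are covered
by the right continuity and monotonicity of $S$. Call the limit $Y$. The same two claims show that
$(X_n-EX_n)/n$ converges to $Y$ in distribution and in second moment.

$\bullet$ The mean.

Put $e_n=EX_n/n$. Split the costs for the input sizes $n$ and $\lfloor n/2\rfloor$ at the same threshold
$un$. By Proposition \ref{Pcomp}(b), every limit point of $e_n-e_{\lfloor n/2\rfloor}$ is within
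$Cu^\kappa$ of $ES(u)-ES(2u)$, for all but countably many $u<1/2$. So both differences converge to the
same finite limit, which we write as $c(\psi)\ln2$. Summation and the monotonicity of $S$ give
$$\lim_n\frac{e_n}{\ln n}=c(\psi)=\lim_{u\to0}\frac{ES(u)}{\ln(1/u)}.$$
The right side defines a positive linear functional on the continuous functions. So
$c(\psi)=\int\psi\,d\mu$ for a finite measure $\mu$ on $[0,1]$. The toll
$m_v\ln m_v-m_{v1}\ln m_{v1}-m_{v2}\ln m_{v2}$ has $\psi=h$ and gives $X_n=n\ln n$. Hence
$\int h\,d\mu=1$. Let $\Theta$ have law $\mu/\mu([0,1])$.

$\bullet$ If $\min\psi>0$, then $\Var Y>0$.

Reveal only the first $k$ stages of the leftmost branch. Require that in each of them both end keys
exceed $1/2$ in the original scale, and that $K_{\rm in}$ is at most a large absolute constant. For fixed
$k$ this has probability bounded away from $0$. Indeed, it suffices to place the end keys of the input,
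and then the successive inner end keys, in a decreasing sequence of disjoint subintervals of $(1/2,1)$.
By (R1), prescribing the end keys changes $K_{\rm in}$ by at most $2$.

On this event the $k$ stages cost at least $(\frac k2\min\psi-o(1))n$. Write $U_v=(n/m_v)^{1/6}Z_v$ for
the $k+1$ unsorted files. Proposition \ref{Pgap} gives $\sum_v(m_v/n)U_v\le Ck+o(1)$. Proposition
\ref{Pcomp}(b), with $u=1$, applies to each of these files, since each is tagged with probability $m_v/n$
and $\lambda_v>0$. By Jensen's inequality the conditional mean of $X_n$ exceeds $EX_n$ by at least
$$n\Bigl(\frac k2\min\psi-C\ln(1+Ck)-o(1)\Bigr),$$
with errors tending to $0$ in probability. For large $k$ this exceeds $n$. Hence
$\liminf\Var X_n/n^2>0$. \hfill q.e.d.

\medskip
Proof of Theorem \ref{T3}:

$\bullet$ The first split.

If $\theta_\emptyset\le y$, then $a\le y$ after the first round and $\min(x,z)\le y$ in the second. Given
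$(a,b)$, the keys $x$ and $z$ are uniform on $(a,1)$ and $(0,b)$. So the probability is at most
$2y\int_0^1(2y+\min(1,y/b))\,db=O(y^2\ln(1/y))$. The other tail is symmetric.

$\bullet$ From a $\delta$-ready state, with probability at least $cy^{2-\delta/4}-o(1)$, the tagged child
has relative size at least $\delta/5$ and its ratio $s/m$ is within $5y/\delta$ of $0$ or $1$.

Use $x$, $W$ and $N$ as in Proposition \ref{Pmeet}. Require that the inner end key $z$ lies in
$(x-3\delta/4,x-\delta/2)$, that the next $N-1$ inner keys lie in $(x-\delta,x-3\delta/4)$, and that the
keys of $W$ in the first $N$ positions exceed $x-\delta/2$. Together with
$K_{\rm in},K_{\rm out}\le K_1$, this has probability at least $c$ for large $K_1$.

Let $s$ be the rank of $z$ and $t_0=\lceil1/y\rceil$. Condition as in (\ref{exch}) for the interval
$(z,x)$, and consider its first $t_0$ keys along the right part of $H_s$. The first of them is moved. By
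Proposition \ref{Pprod}, on an event of probability at least $c$, all their records are moved with
conditional probability at least $cy^{1-z}\ge cy^{1-\delta/4}$. Independently of their order, their
minimum is below $z+y$ with probability at least $1/2$. As in Proposition \ref{Phoare}(b), the stage then
follows $H_s$ until these keys are placed. So it ends with $z\le a<b<z+y$.

By Proposition \ref{Ptree}(b), $z$ is the outer end key of the left child, up to probability $o(1)$. Its
rescaled value is at least $1-4y/\delta$. The path goes to this child with probability at least
$\delta/5$. By Proposition \ref{Pstage} the inner end key of the child exceeds $1-y$ with probability
$y-o(1)$. The next cut falls between the two end keys, which proves the claim.

$\bullet$ The tail of $\Theta$.

Use the levels of Proposition \ref{Pcomp}. By (\ref{xi}) and (\ref{level}), at every level with $L_j$
large the state satisfies the hypothesis of Proposition \ref{Pmeet} with probability at least $1/2$. A
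$\delta$-ready state then follows with probability at least $1/20$. The file found in the previous claim
has size in $[\delta^2L_j/5,L_j]$, so it is counted for boundedly many $j$. Hence, for large $n$, the
expected number of tagged files with $s/m$ within $5y/\delta$ of $0$ or $1$ is at least
$cy^{2-\delta/4}\ln n$.

Apply Theorem \ref{T2} to the toll $m\psi(s/m)$, where $0\le\psi\le1$ is continuous, equals $1$ within
$5y/\delta$ of the endpoints, and vanishes beyond distance $6y/\delta$. This gives the lower bound with
$\gamma=\delta/4$. \hfill q.e.d.

\end{document}
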